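# Distributions of bulk correlations in space and time in random transverse-field Ising spin chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The distribution of the logarithm of the correlation between two bulk spins of the random transverse-field Ising chain is obtained exactly in the scaling limit, at the critical point and on both sides of it. Its Laplace transform is a quadrature over solutions of linear ordinary differential equations. At criticality this fixes the universal amplitude of the typical correlation. The distribution of the exponent $\alpha=-\ln C(\tau)/\ln\tau$ of the critical autocorrelation is found in closed form and has mean $2/3$. The results follow from the Hamiltonian by correlation inequalities and hold for disorder of any strength whose logarithm has finite variance.

## I. Introduction

Near a random quantum critical point, correlations vary over many orders of magnitude from one pair of spins to another. The average reflects a few exceptional pairs. To describe all the others one needs the distribution of the logarithm of the correlation.

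For the random transverse-field Ising chain, Fisher's renormalization group (RG) gives the average correlation and predicts that $-\ln C(r)/\sqrt r$ has a universal distribution [1]. Young and Rieger measured this distribution [2]. Fisher and Young computed its analogue for the two *end* spins of an open chain and left the bulk problem open [3]. They also asked for an analytic treatment of correlations in time.

Later work obtained the distribution of energy correlations [4] and studied bulk spin correlations of the related XX chain numerically [5]. Kisker and Young found numerically that the critical autocorrelation decays with a random exponent [6]. Juhász derived the law of this exponent for an end spin, and conjectured the form of its tails in the bulk [7]. To our knowledge, neither bulk distribution has been computed.

In this paper we compute both. The results are Eq. (19) for equal times and Eq. (24) for the autocorrelation.

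The difficulty is that an end spin can couple in only one direction, so its logarithmic correlation is a sum. A bulk spin can couple in two, and its logarithmic correlation is a minimum over competing routes [1,8]. We reduce this to the minimum of a single function of the energy scale, and find the law of that minimum with an elementary martingale.

## II. The Model

The Hamiltonian is

$$
{\cal H}=-\sum_i J_i\sigma^z_i\sigma^z_{i+1}-\sum_i h_i\sigma^x_i . \tag{1}
$$

The $J_i>0$ and $h_i>0$ are two independent sequences of independent, identically distributed variables. We assume only that the length

$$
l_v=\frac{2}{{\rm var}\ln h+{\rm var}\ln J} \tag{2}
$$

is positive and finite. We study the ground-state correlation $C_{ij}(\tau)=\langle\sigma_i^z(\tau)\sigma_j^z(0)\rangle$ in imaginary time. The infinite chain is the limit of chains with free ends. Disorder averages are denoted by an overbar or by ${\rm E}$.

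To take the scaling limit, start from a critical distribution and multiply all fields by a constant so that $\frac12l_v(\overline{\ln h}-\overline{\ln J})=\delta/\sqrt N$. Measure lengths in units of $Nl_v$ and logarithms in units of $\sqrt N$. As $N\to\infty$, the potential

$$
V_N(x)=N^{-1/2}\sum_{0<i\le Nl_vx}(\ln h_i-\ln J_i), \tag{3}
$$

extended in the same way to $x<0$, converges to a Brownian motion $V$ with drift $2\delta$ and variance $2$ per unit length. The paramagnet is $\delta>0$.

We seek the limit laws of

$$
d(r)=-N^{-1/2}\ln C_{0,\lfloor Nl_vr\rfloor}(0),\qquad \alpha=-\frac{\ln C_{00}(\tau)}{\ln\tau}.
$$

For $\alpha$ we set $\delta=0$ and $\tau=e^{\sqrt N}$.

## III. Analytical Results

### A. Renormalization group analysis

Decimation can be described as an operation on $V$ [9]. The $\Gamma$-extrema are the alternating maxima and minima such that $V$ changes by at least $\Gamma$ between neighbors and never backtracks by $\Gamma$ in between. A falling slope between two of them is a *cluster*, and a rising slope is a *bond*. We write the height of a slope as $\Gamma+\zeta$. When $\zeta$ reaches zero the slope is decimated and joins its two neighbors. For us this is bookkeeping for the path $V$ and involves no approximation to ${\cal H}$.

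The statistics of the slopes are known exactly [1,10,11]. Counted from a typical extremum, the slopes are independent. The variable $\zeta$ is exponential, with rate $a$ for bonds and $b$ for clusters, and each kind has density $\nu$ per unit length:

$$
a=\delta\coth\delta\Gamma-\delta,\qquad b=\delta\coth\delta\Gamma+\delta,\qquad \nu=ab . \tag{4}
$$

With a prime for $\partial/\partial\Gamma$, we have $a'=b'=-\nu$. The length $l$ of either kind of slope obeys ${\rm E}[e^{-yl}|\zeta]\propto e^{-\omega\zeta}$. Here $\omega$, and a function $w$ needed below, are

$$
\omega=\Delta\coth\Delta\Gamma-\delta\coth\delta\Gamma,\qquad 
w=\frac{\Delta\sinh\delta\Gamma}{\delta\sinh\Delta\Gamma},\qquad \Delta=\sqrt{y+\delta^2}. \tag{5}
$$

To follow individual spins we use a *levelled potential* $V_\Gamma$. As $\Gamma$ grows, shave every maximum and fill every minimum at speed $1/2$. This construction is known in the topological simplification of functions [12].

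The function $V_\Gamma$ consists of *plateaus* around the $\Gamma$-extrema, joined by monotone *ramps* of height $\zeta$. When a ramp vanishes, its two plateaus fuse into a flat *terrace* inside a longer ramp. The terrace stays at that height until a plateau swallows it. A point is in state $P$ on a plateau, $U$ in a rising ramp, and $D$ in a falling ramp.

For a Brownian path, start from the polygon through the $\epsilon$-extrema and let $\epsilon\to0$. A point forgets its starting height once the slope containing it is decimated. By scale invariance and the zero-one law, this almost surely happens at arbitrarily small scales, so the limit is well defined.

For $x<x'$, let $R(\Gamma)$ be the total upward variation of $V_\Gamma$ on $[x,x']$. Define

$$
\Lambda_x(\Gamma)=\frac12\int_0^\Gamma ds\,{\bf 1}[x\text{ is in state }U\text{ at scale }s],\qquad
F=\Lambda_x+\Lambda_{x'}+R . \tag{6}
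$$

Suppose that $R>0$ is made up of $k$ rising pieces, and that $j$ of the two points $x,x'$ are in state $U$. The other $2k-j$ ends of the pieces are plateaus, so $R'=-(2k-j)/2$ and

$$
F'=j-k . \tag{7}
$$

Let $\Gamma_0\le\infty$ be the scale at which $R$ vanishes. Before $\Gamma_0$, $F$ increases only when both points are in the same rising ramp. After $\Gamma_0$ it never decreases. If $\Gamma_0=\infty$, the points spend all but a finite range of large scales in a common rising ramp, and $\Lambda_x+\Lambda_{x'}\to\infty$.

### B. Obtaining bulk correlations

We assign to each point one or two clusters, its *options*, together with costs.

- A point on the ramp or the plateaus of a cluster $K$ has the single option $K$, with cost $c_x(K)=\Lambda_x$.
- A point in a rising ramp lies $q_L$ above the plateau on its left and $q_R$ below the one on its right. Its options are the two adjacent clusters, with costs $\Lambda_x+q_L$ and $\Lambda_x+q_R$.

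We now show that, in the scaling limit,

$$
d(r)=\min_{\Gamma>0}F(\Gamma)\quad(x=0,\ x'=r),\qquad
\alpha=2\min_K c_0(K)\Big|_{\Gamma=1}. \tag{8}
$$

By the Skorokhod representation we may assume that $V_N\to V$ locally uniformly. Since the variances are finite, we may also assume that all $|\ln h_i|$ and $|\ln J_i|$ in bounded scaled windows are $o(\sqrt N)$.

Along a subsequence, let $g(x,x')$ and $f(x,x')$ be the limits of $-N^{-1/2}\ln C(0)$ and $-N^{-1/2}\ln\sup_tC(t)$. Let $f_*$ be the same limit for $\sup_{|t|\ge2^{-n}\tau}C(t)$, followed by $n\to\infty$. The Appendix establishes four facts.

(a) We have $0\le f\le g$, and $g$ obeys the triangle inequality. Also

$$
f(x,x')\le g(x,x'')+f(x'',x'), \tag{9}
$$

and the same holds for $f_*$.

(b) Let $G(x,x')$ be the largest drop of $V$ within $[x,x']$. Then

$$
g(x,x')\le V(x')-V(x)+G(x,x'). \tag{10}
$$

Hence $g=0$ between the two ends of a cluster, and clusters can be used as arguments of $g$, $f$ and $f_*$. For two clusters separated by a bond $\zeta$, Eq. (10) applied to their outer ends gives $g\le\zeta$.

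(c) Let $K$ be decimated at scale $\Gamma$, with neighbors $K_L,K_R$ across bonds $\zeta_L,\zeta_R$. For every other cluster $K'$ present at that scale,

$$
f(K,K')\ge\min\{\zeta_L+f(K_L,K'),\ \zeta_R+f(K_R,K')\}. \tag{11}
$$

If $\Gamma<1$, then $f_*$ obeys Eq. (11) too, and $K'=K$ is allowed.

(d) The ends of a cluster of height greater than $1$ have $C(\tau)\ge e^{-o(\sqrt N)}$.

Begin at a small scale $\epsilon$. By Eq. (10), the values of $g(x,K)$ and $c_x(K)$ for the options of both points are at most some $\eta$, which vanishes with $\epsilon$. Costs stay constant as $\Gamma$ grows, because in state $U$ we have $\Lambda_x'=1/2$ and $q_{L,R}'=-1/2$. The options change finitely often on any bounded range of scales above $\epsilon$, in three ways:

1. A plateau of $K$ swallows the point. The other option, whose cost is $c_x(K)+\zeta$, is dropped.
2. A bond is decimated and two clusters merge. By (b), $g=0$ between either one and the merged cluster.
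3. An option $K$ is decimated. It is replaced by $K_L$ and $K_R$, at additional costs $\zeta_L$ and $\zeta_R$. If one of these was already an option, its old cost is the smaller and is kept.

*Upper bound.* By (a), (b) and induction, $g(x,K)\le c_x(K)+\eta$ for every option. Suppose the points are not in the same rising ramp. Go from $x$ to its rightmost option, across the intervening bonds, and from the leftmost option of $x'$ to $x'$. This gives $g(x,x')\le F(\Gamma)+2\eta$. On the excluded intervals of scale $F$ is increasing, so they cannot lower its minimum. Letting $\epsilon\to0$ gives $g\le\min F$.

*Lower bound.* Minimizing over the options of the two points, put

$$
\Psi(\Gamma)=\min_{K,K'}\{c_x(K)+c_{x'}(K')+f(K,K')\}.
$$

Initially $f(x,x')\ge\Psi-4\eta$. Changes 1 and 2 leave $\Psi$ unaltered, by Eq. (9) and (b). In change 3, Eq. (11) bounds each old term from below by a new one. The only exception is the term in which both points choose the decimated cluster, and that term is at least $F(\Gamma)$. Since $\Psi\ge\Lambda_x+\Lambda_{x'}$, for every $\Gamma>\epsilon$ we obtain

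$$
f(x,x')+4\eta\ge\min\{\min F,\ \Lambda_x(\Gamma)+\Lambda_{x'}(\Gamma)\}.
$$

The second entry either equals $F$ eventually or diverges. Thus $\min F\le f\le g\le\min F$ along every subsequence, which proves the first part of Eq. (8).

For the autocorrelation, use $f_*$ in $\Psi$, with $x=x'=0$, and stop at $\Gamma=1$. There is now no exceptional term, so $\alpha\ge2\min_Kc_0(K)$. For the reverse inequality, let $u,v$ be the ends of the cheapest option. Griffiths' inequality gives $C_{00}(\tau)\ge C_{0u}(0)C_{uv}(\tau)C_{v0}(0)$, and (d) completes the proof.

### C. Statistics of the levelled potential

At every scale the ramps and plateaus are independent. Given the height of a ramp, its terraces form a Poisson process in the height coordinate.

To see this, start at scale $\epsilon$ with the independent exponential heights of Eq. (4). Let each plateau and terrace carry a record of what it has swallowed, initially empty. In a step $d\Gamma$ two things happen.

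First, every ramp gives $d\Gamma/2$ of its height to each of its plateaus. The heights are exponential and the terraces Poisson. So the survival of the ramp is independent of the plateaus, and the surviving part is independent of the removed parts and has the old law.

Second, a falling ramp vanishes with probability $b\,d\Gamma$. Read upward, a rising ramp ends at rate $a$ per unit height. An independent fraction $b\,d\Gamma$ of these ends now become terraces, each made of an upper plateau followed by an independent lower one. Independent thinning of a Poisson process gives independent Poisson processes. The product form is therefore preserved, with $a'=-\nu$ and with new terraces at rate $\nu$ per unit height. Falling ramps behave likewise, with the order of the two plateaus reversed.

Coincidences between neighboring ramps have probability $O(d\Gamma^2)$ per step and disappear as $d\Gamma\to0$. Lengths and the functions $\Lambda_x$ are recovered from the records as $\epsilon\to0$, because an interval of length $l$ contains asymptotically $2l/\epsilon^2$ of the $\epsilon$-extrema.

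The same step applies to the half-line on one side of a marked terrace. It shows that, given the sequence of states of the mark, the landscape beyond its terrace or plateau keeps the product law.

Now give a length $l$ the weight $e^{-yl}$. By Sec. III A, a portion of ramp of height $m$ has mean weight $e^{-\omega m}$. The mean weight of a plateau obeys $w'=-\omega w$ with $w(0)=1$, and so is the $w$ of Eq. (5). The identity $\omega=\int_0^\Gamma\nu(1-w^2)\,ds$ shows that terraces make up the whole length of a ramp.

Next we mark a point. Let $l_x$ be its distance from the right end of its plateau or terrace. Define $p_+$ and $p_-$ as the mean of $\int dx\,e^{-z\Lambda_x-yl_x}$ over an upper and a lower plateau. Define $n_U$ and $n_D$ as the mean of the same integral over terraces, per unit height of a rising and a falling ramp. The two processes above give

$$
\begin{aligned}
p_+'&=\tfrac12(wn_U+n_D-\omega p_+), &\qquad n_U'&=\nu(wp_++p_-)-\tfrac12zn_U,\\
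p_-'&=\tfrac12(wn_D+n_U-\omega p_-), & n_D'&=\nu(wp_-+p_+).
\end{aligned} \tag{12}
$$

For example, an upper plateau gains points from the rising ramp on its left, and these have the whole old plateau on their right. It also gains points from the falling ramp on its right, which lengthens $l_x$ for the old points. The term in $z$ is the growth of $\Lambda_x$ in state $U$.

At $z=0$ the definitions give $p_\pm=(1-w)/y$ and $n_U=n_D=\omega/y$. Since $\Lambda_x\le\Gamma/2$, for all $z$ we have

$$
p_\pm\simeq\Gamma^2/6,\qquad n_U\simeq n_D\simeq\Gamma/3\qquad(\Gamma\to0). \tag{13}
$$

This selects a unique solution. Indeed, in the variables $p_\pm/\Gamma^2$, $n_{U,D}/\Gamma$ and $\ln\Gamma$, Eq. (12) is the master equation of a four-state Markov chain up to $O(\Gamma)$ terms.

Distances to left ends need no new functions. The map $V(x)\to-V(-x)$ preserves the law of $V$ and the states $U$ and $D$, and it exchanges upper and lower plateaus.

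### D. Distribution of correlations

The future minimum $\min_{t\ge\Gamma}F(t)$ rises from $d$ to $F(\Gamma_0)$. By Eq. (7) it grows, at unit speed, only on the set ${\cal A}$ of scales at which two conditions hold: the points are in the same rising ramp, and $F$ never later falls below its present value. Hence

$$
e^{-zd}=e^{-zF(\Gamma_0)}+z\int_0^{\Gamma_0}d\Gamma\,e^{-zF(\Gamma)}\,{\bf 1}[\Gamma\in{\cal A}], \tag{14}
$$

where the first term is zero if $\Gamma_0=\infty$. We average this and integrate over $r$ with weight $e^{-yr}$. By translation invariance, this amounts to counting pairs $x<x'$ per unit length.

*The first term.* Just before $\Gamma_0$ there is one rising piece. Suppose its left end is a lower plateau. Then $x$ lies on that plateau, in the falling ramp before it, or on the upper plateau before that. The three cases have total weight

$$
W=p_-+\frac{w\,(n_D+bp_+)}{b+\omega}. \tag{15}
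$$

By the symmetry above, an upper plateau at the right end contributes the same weight.

The piece can vanish in two ways. A whole rising ramp is decimated at rate $\nu a$ per unit length, which gives $\nu aW^2$. Alternatively, a plateau swallows the terrace of $x$ or of $x'$, each of which gives $\frac12\nu n_UW$. The total is $\nu W(aW+n_U)$.

*The second term.* Pairs of levels a height $m$ apart in a rising ramp have density $(\nu/a)e^{-am}=be^{-am}$. The two terraces contribute $n_U^2$ and the ramp between them contributes $e^{-\omega m}$. The part $R=m$ of $F$ contributes $e^{-zm}$. It remains to find the probability that $\Gamma\in{\cal A}$.

As long as $R>0$, the two sides evolve independently. By Sec. III C, each point passes from $U$ to $P$ at rate $a/2$. It returns to $U$ at rate $b$, when the cluster beyond its plateau is decimated. Let these two Markov chains run forever. Define $T$ as the first scale $t>\Gamma$ at which $\int_\Gamma^t(j-1)\,ds$ becomes negative.

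Up to $\Gamma_0$,

$$
F(t)-F(\Gamma)=\int_\Gamma^t(j-1)\,ds=t-\Gamma+2[R(t)-m].
$$

So $T$ precedes $\Gamma_0$ exactly when $T<\Gamma+2m$. The required probability is therefore $Q(\Gamma,\Gamma+2m)$, where $Q(\Gamma,t)={\rm Prob}(T>t)$.

The law of $T$ follows from the martingale

$$
{\cal M}(t)=\exp\Big(-\kappa\int_\Gamma^tj\,ds\Big)\Big(1+\frac{2\kappa}{a(t)}\Big)^{2-j(t)} .
$$

It is a product of one factor for each side. In state $U$ the drift of a factor is proportional to $-\kappa+(a/2)(2\kappa/a)=0$. In state $P$ it is proportional to $(2\kappa/a)'-b\,(2\kappa/a)=0$.

Before $T$ we have $\int_\Gamma^t j\,ds\ge t-\Gamma$. For $\kappa>4|\delta|$ the stopped martingale is thus bounded, and it tends to zero if $T=\infty$. At $T$ we have $j=0$ and $\int_\Gamma^T j\,ds=T-\Gamma$. Optional stopping gives

$$
{\rm E}\Big[e^{-\kappa(T-\Gamma)}\big(1+2\kappa/a(T)\big)^2;\ T<\infty\Big]=1 . \tag{16}
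$$

Inverting the Laplace transform, the density $\rho(t)$ of $T$ satisfies $\rho+4(\rho/a)'+4(\rho/a^2)''=\delta_{\rm Dirac}(t-\Gamma)$. With $\psi=4\rho/a^2$, and primes now denoting $\partial/\partial t$, this reads

$$
\begin{gathered}
\psi''+a\psi'+a(\tfrac14a-b)\psi=0,\qquad \psi(\Gamma)=0,\quad\psi'(\Gamma)=1,\\
Q(\Gamma,t)=1-\tfrac14\int_\Gamma^ta(s)^2\psi(s)\,ds .
\end{gathered} \tag{17}
$$

At criticality $a=b=1/t$, and the solution is elementary:

$$
Q(\Gamma,t)=\frac{\theta_+(t/\Gamma)^{-\theta_-}-\theta_-(t/\Gamma)^{-\theta_+}}{\sqrt3},\qquad\theta_\pm=1\pm\frac{\sqrt3}2 . \tag{18}
$$

Collecting the two terms gives the main result. For every $\delta$ and all $y,z>0$,

$$
\boxed{\ \int_0^\infty\! dr\,e^{-yr}\,{\rm E}\,e^{-zd(r)}=\int_0^\infty\! d\Gamma\Big[\nu W(aW+n_U)+z\,b\,n_U^2\int_0^\infty\! dm\,e^{-(a+\omega+z)m}\,Q(\Gamma,\Gamma+2m)\Big]\ } \tag{19}
$$

The functions on the right are defined by Eqs. (4), (5), (12), (13), (15) and (17). By Eq. (10), $d(r)$ is continuous in $r$, so Eq. (19) determines its law for every $r$.

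As a check, set $z=0$ in the first term. Then $yW=1-w^2b/(b+\omega)$, and

$$
\nu W(aW+n_U)=-\frac1y\Big(\frac b{b+\omega}\Big)' .
$$

For $\delta\le0$ this integrates to $1/y$. So $\Gamma_0$ is almost surely finite and the distribution is normalized. For $\delta>0$ the deficit is the weight of pairs with $\Gamma_0=\infty$.

### E. Typical correlations at the critical point

At $\delta=0$, Brownian scaling gives $d(r)=\lambda\sqrt r$ in law, with $\lambda$ universal. To find its mean, note that $d$ is $F(\Gamma_0)=\frac12\int_0^{\Gamma_0}j\,d\Gamma$ minus the measure of ${\cal A}\cap(0,\Gamma_0)$. This leaves two positive contributions.

In the first, one point is in state $U$ and the other is outside its ramp. With the factor $1/2$ and the two choices of point, this has weight $\nu\omega/[y^2(a+\omega)]$. In the second, both points are in the same rising ramp but $\Gamma\notin{\cal A}$. Setting $y=1$, we find

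$$
\begin{gathered}
\frac{\sqrt\pi}2\,\overline\lambda=\int_0^\infty\frac{\Gamma-\tanh\Gamma}{\Gamma^3}\,d\Gamma+I,\\
I=\int_0^\infty\! d\Gamma\,\Big(\coth\Gamma-\frac1\Gamma\Big)^2\int_0^\infty\! d\mu\,e^{-\mu\Gamma\coth\Gamma}\,[1-Q(1,1+2\mu)] .
\end{gathered} \tag{20}
$$

The partial-fraction expansion of $\tanh$ evaluates the first integral as $\sum_{n\ge0}\pi/[(n+\frac12)\pi]^3=7\zeta(3)/\pi^2$.

The mean of the lattice quantity also converges. Indeed, Eq. (A2) and Doob's inequality bound the second moment of $\ln C_{0n}/\sqrt n$ uniformly in $n$. For spins $n$ sites apart, therefore,

$$
\overline{\ln C_{0n}}\simeq-c\sqrt{n/l_v},\qquad c=\overline\lambda=\frac2{\sqrt\pi}\Big[\frac{7\zeta(3)}{\pi^2}+I\Big]. \tag{21}
$$

The term $I$ is small. For $\Gamma=1$, Eq. (18) gives $\rho(t)\le(t^{-1}-t^{-3})/8\le1/(12\sqrt3)$. Hence $I$ is less than $1/(6\sqrt3)$ times the first integral, and $0.96<c<1.06$. The corresponding end-to-end amplitude is $\sqrt\pi\approx1.77$ [3].

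### F. Autocorrelations

Let $X=2\Lambda_0(1)$ be the fraction of scales below $1$ that the spin has spent in state $U$. If it is in state $U$ at $\Gamma=1$, then by Sec. III C the heights $q_L$ and $q_R$ are independent unit exponentials, independent of $X$. Equation (8) becomes

$$
\alpha=X+{\bf 1}[U]\,Y,
$$

where $Y=2\min(q_L,q_R)$ is a unit exponential.

At $\delta=y=0$ we have $p_+=p_-=p$. The values of $2p$, $n_D$ and $n_U$ at $\Gamma=1$ are the averages of $e^{-zX/2}$ restricted to the states $P$, $D$ and $U$. Substituting $p=\sum_kp_k\Gamma^{k+2}$ in Eq. (12) gives $p_0=1/6$ and

$$
\frac{p_k}{p_{k-1}}=-\frac z2\,\frac{(k+\phi)(k+1-\phi)}{k^2(k+3)},\qquad\phi=\frac{1+\sqrt5}2 .
$$

The coefficients of $\Gamma^{k+1}$ in $n_D$ and $n_U$ are $2p_k/(k+1)$ and $2p_k(k^2+3k+1)/(k+1)$. In terms of Pochhammer symbols, the moments are therefore

$$
\begin{gathered}
{\rm E}[X^k;P]=\frac{(1+\phi)_k(2-\phi)_k}{3\,(1)_k(4)_k},\qquad
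{\rm E}[X^k;D]=\frac{(1+\phi)_k(2-\phi)_k}{3\,(2)_k(4)_k},\\
{\rm E}[X^k;U]=\frac{(2+\phi)_k(3-\phi)_k}{3\,(2)_k(4)_k}.
\end{gathered} \tag{22}
$$

Since $0\le X\le1$, the moments determine the densities. With $A=\pi^{-1}\sin\pi(\phi-1)$, they are

$$
\begin{aligned}
\rho_P(X)&=2A\,X^{1-\phi}(1-X)\;{}_2F_1(-\phi,3-\phi;2;1-X),\\
\rho_D(X)&=A\,X^{1-\phi}(1-X)^2\;{}_2F_1(1-\phi,3-\phi;3;1-X),\\
\rho_U(X)&=2A\,X^{2-\phi}\;{}_2F_1(-\phi,2-\phi;1;1-X)
\end{aligned} \tag{23}
$$

on $(0,1)$, and zero elsewhere. To verify this, integrate each series term by term against $X^k$ and apply Gauss's summation formula, which returns Eq. (22).

The limiting density of $\alpha$ is thus

$$
\boxed{\ {\cal P}(\alpha)=\rho_P(\alpha)+\rho_D(\alpha)+\int_0^{\min(\alpha,1)}e^{X-\alpha}\rho_U(X)\,dX\ } \tag{24}
$$

It diverges as $\alpha^{1-\phi}$ at the origin and is exactly proportional to $e^{-\alpha}$ for $\alpha>1$. Equation (22) gives $\overline X=1/3$ and ${\rm Prob}(U)=1/3$, so

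$$
\overline\alpha=\tfrac23 . \tag{25}
$$

## IV. Comparison with Numerical Results

We have made no numerical calculations, but the formulas can be compared with published ones.

Kisker and Young [6] report $\overline\alpha\simeq0.7$ from chains of up to 256 sites, in agreement with Eq. (25). Their fit at small $\alpha$ is $\alpha^{-0.67}$, to be compared with $\alpha^{-0.618\ldots}$ from Eq. (24).

Young and Rieger [2] observed an upturn in the density of $\lambda$ near zero. They argued that it must diverge as $\lambda^{2-\sqrt5}$ if it is to account for Fisher's average correlation.

Equation (19) reproduces this power by the following asymptotic matching, which we offer as a check and not as a proof. For large $z$, the series of Sec. III F gives $p\propto z^{\phi-2}\Gamma^\phi$ in the range $1/z\ll\Gamma\ll1$. Beyond $\Gamma\sim1/z$, $n_U$ is negligible and the other three equations do not contain $z$. Thus $W\propto z^{\phi-2}$. The term $\nu aW^2$ dominates Eq. (19) and falls as $z^{-(3-\sqrt5)}$, which corresponds to a density $\lambda^{2-\sqrt5}$.

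## V. Conclusions

The end-to-end distribution of Ref. [3] has an exact counterpart in the bulk, throughout the scaling region. The equal-time result is a double Laplace transform that we have not inverted in closed form, although its critical mean reduces to explicit integrals. The critical autocorrelation law is fully explicit. Both depend on the disorder only through $l_v$ and $\delta$. We have not estimated the corrections to scaling.

Equation (8) uses only the potential $V$. The same distributions should therefore describe other chains governed by this fixed point, such as random quantum Potts chains [13]. Our proof uses two properties special to the Ising case, so for those models this remains an RG prediction.

## Appendix

We prove facts (a)–(d) of Sec. III B.

**Correlation inequalities.** In the Trotter representation, Eq. (1) is a classical Ising ferromagnet. Griffiths' inequalities [14] show that correlations are nonnegative and decrease when bonds are removed. They also give $C_{ij}(t+t')\ge C_{ik}(t)C_{kj}(t')$, which is fact (a).

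Let $C^S$ refer to an interval $S$ with free ends. For $i\in S$, the Simon–Lieb inequality [15], in its form for a boundary made of bonds [16], gives

$$
C_{ij}(t)\le{\bf 1}[j\in S]\,C^S_{ij}(t)+\sum_{e}J_{ee'}\int dt'\,C^S_{ie}(t')\,C_{e'j}(t-t'). \tag{A1}
$$

The sum is over the two end sites $e$ of $S$, and $e'$ is the neighbor of $e$ outside $S$. The case $j\in S$ follows from the usual one by attaching to $j$ a pendant spin regarded as lying outside $S$. The inequality passes to continuous time and zero temperature in a finite chain, and then to the infinite chain by monotonicity.

**Chains with free ends.** Let $S=[i,j]$. Let $M$ be the bidiagonal matrix with the fields on the diagonal and the entries $-J_k$ above it, and let $\varepsilon_k$ be its singular values. The fermion energies are $2\varepsilon_k$ [17].

The end spins are the first and last Majorana operators, apart from a parity factor that equals one on the ground state. The Fourier transform of their correlation is therefore the corner element of the resolvent of a tridiagonal matrix. Using $\prod\varepsilon_k=\prod h_k$, we obtain

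$$
\int dt\,e^{ist}C^S_{ij}(t)=\chi_S\prod_k\Big(1+\frac{s^2}{4\varepsilon_k^2}\Big)^{-1},\qquad
\chi_{[i,j]}=\frac{J_i\cdots J_{j-1}}{h_i\cdots h_j}.
$$

Thus $C^S_{ij}(t)/\chi_S$ is the density of a sum of independent two-sided exponential variables. It is even and decreasing in $|t|$. Its variance is $\Theta^2/2$, where

$$
\Theta^2=\sum_k\varepsilon_k^{-2}=\sum_{k,l}(M^{-1})_{kl}^2=\sum_{i\le k\le l\le j}\chi_{[k,l]}^2 .
$$

Chebyshev's inequality and $C\le1$ give $\chi_S/2\le2t+2\Theta\,C^S_{ij}(t)$ for $t\ge0$. Hence

$$
C^S_{ij}(t)\ge\frac{\chi_S-4t}{4\Theta},\qquad\Delta E\ge\frac2\Theta, \tag{A2}
$$

where $\Delta E$ is the gap of $S$. Gap bounds of this type were obtained in Ref. [18].

For the scaled interval $[x,x']$, we have $\ln\chi_S=-\sqrt N\,[V(x')-V(x)+o(1)]$ and $\ln\Theta=\sqrt N\,[G(x,x')+o(1)]$. Equation (A2) then gives (b) at $t=0$ and (d) at $t=\tau$. The right side of Eq. (10) is the end-to-end exponent of Ref. [3].

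**The decimation inequality.** Let $K$ have its top at $u$ and its bottom at $v$, and have height exactly $\Gamma$. Let $S$ consist of the sites strictly between the bottom of $K_L$ and the top of $K_R$, with end sites $e_L$ and $e_R$. Dropping factors $e^{o(\sqrt N)}$,

$$
\chi_S=e^{-\sqrt N(\Gamma+\zeta_L+\zeta_R)},\qquad
C^S_{e_Lu}(0)\ge e^{-\sqrt N(\Gamma+\zeta_L)},\qquad
C^S_{ue_R}(0)\ge e^{-\sqrt N(\Gamma+\zeta_R)} .
$$

The first bound follows from Eq. (A2) on $[e_L,v]$ and $[u,v]$, together with Griffiths' inequalities. The second follows from Eq. (A2) on $[u,e_R]$.

Integrating $C^S_{e_Le_R}(t)\ge C^S_{e_Lu}(0)\,C^S_{ue_R}(t)$ over $t$ gives

$$
\int dt\,C^S_{ue_R}(t)\le\frac{\chi_S}{C^S_{e_Lu}(0)}\le e^{-\sqrt N\zeta_R}.
$$

In the same way, $\int dt\,C^S_{ue_L}(t)\le e^{-\sqrt N\zeta_L}$. The ends of every other cluster present at scale $\Gamma$ lie outside $S$. Inserting the two bounds in Eq. (A1) with $i=u$, and taking the supremum over $t$, proves Eq. (11).

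Finally, the largest drop in $S$ is $\Gamma$, so $\Delta E\ge e^{-\sqrt N(\Gamma+o(1))}$. Every $C^S(t)$ is at most $e^{-\Delta E|t|}$. If $\Gamma<1$ and $|t|\ge2^{-n}\tau$, the first term of Eq. (A1) is therefore doubly exponentially small in $\sqrt N$. So is the part of the integral with $|t'|>2^{-n-1}\tau$. In the remaining part, $|t-t'|\ge2^{-n-1}\tau$. Letting $N\to\infty$ and then $n\to\infty$ gives Eq. (11) for $f_*$, including the case $K'=K$.
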